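\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\operatorname{i}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gso}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Af}{\operatorname{Aff}}
\newcommand{\p}{\partial}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title[Affine tube domains with large isotropy]{A short proof of the classification of homogeneous affine tube domains with large automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Ezhov--Medvedev--Schmalz classification of affinely homogeneous boundaries of affinely homogeneous tube domains in $\C^{n+1}$, when the Levi form is definite, or is Lorentzian and the affine isotropy of the domain has dimension at least $\frac{(n-2)(n-3)}2$. If this bound is imposed only on the isotropy of the boundary, the list is unchanged for $n\ge6$, and we find all additional hypersurfaces for $n=4,5$.
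\end{abstract}

\maketitle

\section{Introduction}

Bounded homogeneous domains have a well developed structure theory, due to Cartan \cite{Ca} and to Vinberg, Gindikin and Pyatetskii-Shapiro \cite{VGP}. Much less is known about domains without a bounded realisation, and tubes are an important source of examples. A tube domain $D=\Omega+\I\R^{n+1}$ is \emph{affinely homogeneous} if the group $\Af(\Omega)$ of affine automorphisms of its base is transitive on $\Omega$. The \emph{affine isotropy} of $D$ is the stabiliser in $\Af(\Omega)$ of a point of $\Omega$. The problem considered here is to determine the locally affinely homogeneous hypersurfaces $\Gamma$ that can lie in $\p\Omega$.

Eastwood and Ezhov \cite{EE} listed the non-degenerate homogeneous hypersurfaces with isotropy in $\R^4$. Eastwood, Ezhov and Isaev \cite{EEI} used that list to solve the problem for non-degenerate $\Gamma$ when $n=3$. Both papers rely on computer algebra. In arbitrary dimension, Ezhov, Medvedev and Schmalz \cite{EMS} obtained the next two theorems by Cartan's method of moving frames.

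\begin{thm}\label{thm1}
Let $\Omega+\I\R^{n+1}$ be an affinely homogeneous tube domain, and let $\Gamma\subset\p\Omega$ be a locally affinely homogeneous hypersurface with definite second fundamental form. Then $\Gamma$ is locally affinely equivalent to
\[ x_{n+1}=\sum_{i=1}^n x_i^2. \]
\end{thm}

Their main result concerns the Lorentzian signature.

\begin{thm}\label{thm2}
Let $D=\Omega+\I\R^{n+1}$, $n\ge4$, be an affinely homogeneous tube domain, and let $\Gamma\subset\p\Omega$ be a locally affinely homogeneous hypersurface with Lorentzian second fundamental form. If the affine isotropy of $D$ has dimension at least $\frac{(n-2)(n-3)}2$, then $\Gamma$ is locally affinely equivalent to one of the hypersurfaces
\begin{enumerate}
\item\label{s1} $x_{n+1}=x_1x_n+\sum_{i=2}^{n-1}x_i^2$;
\item\label{s2} $x_{n+1}=x_1x_n+\sum_{i=2}^{n-1}x_i^2+x_1^3$;
\item\label{s3} $x_{n+1}=x_1x_n+\sum_{i=2}^{n-1}x_i^2+x_1^2x_2+\alpha x_1^4$, $\alpha\in\R$;
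\item\label{s4} $x_{n+1}=x_1x_n+x_1\sum_{i=2}^{n-1}x_i^2$;
\item\label{s5} $0=(1-2x_n)\bigl(x_{n+1}+x_1x_n+\frac12\sum_{i=2}^{n-1}x_i^2\bigr)+x_n\sum_{i=2}^{n-1}x_i^2$;
\item\label{s6} $x_{n+1}=x_1x_n+\sum_{i=2}^{n-1}x_i^2+x_1x_2^2$;
\item\label{s7} $0=(1-2x_n)\bigl(x_{n+1}+x_1x_n+\frac12\sum_{i=2}^{n-1}x_i^2\bigr)+x_nx_2^2$.
\end{enumerate}
\end{thm}

We prove both theorems directly from the defining function of $\Gamma$. An open orbit forces this function to be weighted homogeneous. In the Lorentzian case this leaves only \eqref{s1}--\eqref{s3} and the graphs
\[ z=uv+y^\top S(u)y,\qquad y\in\R^{n-2}, \]
where $S$ is a symmetric matrix depending on one variable. Homogeneity in the $y$-directions makes $S$ fractional linear, and homogeneity in the $u$-direction gives a linear differential equation for $S$. When the isotropy is large these conditions become scalar, and their solutions are \eqref{s4}--\eqref{s7}. There are no frames to normalise, no bracket relations to solve, and no Lie algebra to integrate at the end.

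The isotropy hypothesis, as worded in \cite{EMS}, can also be read as referring to a point of $\Gamma$ rather than of $D$. That assumption is weaker by one dimension. Our argument covers it too, and shows that the list must then be extended in two dimensions.

\begin{thm}\label{thm3}
In Theorem \ref{thm2}, assume only that the affine isotropy algebra of $\Gamma$ has dimension at least $\frac{(n-2)(n-3)}2$. For $n\ge6$ the conclusion is unchanged. For $n=5$ one must add
\begin{enumerate}\setcounter{enumi}{7}
\item\label{s8} $z=uv+u^{\pm1}(y_1^2+y_2^2)+y_3^2$, $u>0$,
\end{enumerate}
and for $n=4$ one must add
\begin{enumerate}\setcounter{enumi}{8}
\item\label{s9} $z=uv+u^{-j}(y_1^2+2\sigma uy_1y_2+u^2y_2^2)$, $u>0$, where $j\in\{0,1,2\}$, $0\le\sigma<1$, and $\sigma\ne0$ if $j\ne1$;
\item\label{s10} $z=uv+(y_1+uy_2)^2+y_2^2$.
\end{enumerate}
Each of \eqref{s8}--\eqref{s10} satisfies these weaker assumptions, and none is locally affinely equivalent to one of \eqref{s1}--\eqref{s7}.
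\end{thm}

Two of our ingredients come from earlier work. The scaling symmetry of Proposition \ref{P:euler}, its detection along the affine normal, and the resulting three types of cubic term are in \cite{EMS}. Applying a scaling to the whole Taylor series is the method of \cite{EE} for $n=3$. The case $n=3$ of equation \eqref{e:pre} below appears there, and its coefficients are found from symmetry fields computed by machine. What we add is that the weights also dictate the form of these fields in every dimension, which leads to the two matrix equations of Proposition \ref{P:S}. A homothety with a fixed point plays a comparable role in the characterisation of homogeneous plane waves \cite{AG}. No result of these papers is assumed below.

Section \ref{S:Aff} sets up the tangency equation. Section \ref{S:bound} produces the scaling and proves Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{S:Lor}. Section \ref{S:border} is needed only for Theorem \ref{thm3}.

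\section{Symmetries of affine hypersurfaces}\label{S:Aff}

We regard $\Gamma$ as a germ at the origin. Let $\h$ be the Lie algebra of affine vector fields tangent to $\Gamma$, and let $\h_0$ be the isotropy algebra, consisting of those that vanish at the origin. Local homogeneity means that the values of $\h$ span $T_0\Gamma$. Thus $\h_0$ has codimension $n$ in $\h$, and $\Gamma$, being a piece of an orbit, is real analytic. In suitable coordinates $(x,z)\in\R^n\times\R$ it is a graph
\[ z=F(x)=Q(x)+F_3(x)+F_4(x)+\cdots, \]
where $F_k$ is homogeneous of degree $k$. The quadratic form $Q$ is the second fundamental form, which we always assume to be non-degenerate.

Write $\p_b$ for the derivative in the direction $b\in\R^n$. The elements of $\h$ are the fields
\[ (b+Ax+zc)\cdot\p_x+(\ell(x)+\mu z)\p_z, \]
with $b,c\in\R^n$, $A$ a matrix, $\ell$ a linear form and $\mu\in\R$, that satisfy
\begin{equation}\label{e:tan}
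\p_bF+\p_{Ax}F+F\,\p_cF=\ell+\mu F.
\end{equation}
Every $b$ occurs. For $b=0$, that is, for elements of $\h_0$, the terms of degrees $1$, $2$ and $3$ give
\begin{equation}\label{e:iso}
\ell=0,\qquad \p_{Ax}Q=\mu Q,\qquad \p_{Ax}F_3-\mu F_3=-Q\,\p_cQ.
\end{equation}
The second equation says that $A-\frac\mu2I\in\gso(Q)$.

The following lemma is the classical choice of the affine normal as the $z$-axis (see \cite{NS,EE}).

\begin{lem}\label{L:normal}
The coordinates can be chosen so that every element of $\h_0$ has the form $Ax\cdot\p_x+\mu z\p_z$.
\end{lem}
\begin{proof}
Let $\Delta$ be the Laplacian of $Q$, so that $\Delta(LQ)=2(n+2)L$ for every linear form $L$. A substitution $x\mapsto x+ze$ adds $Q\,\p_eQ$ to $F_3$, and hence we can arrange that $\Delta F_3=0$. Since $\gso(Q)$ commutes with $\Delta$, applying $\Delta$ to the last equation in \eqref{e:iso} gives $\p_cQ=0$. Thus $c=0$.
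\end{proof}

\section{Boundaries of homogeneous domains}\label{S:bound}

From now on $\Gamma\subset\p\Omega$, where $\Omega$ is affinely homogeneous. Every field in the Lie algebra of $\Af(\Omega)$ is tangent to $\Gamma$. Otherwise its flow, applied to $\Gamma$, would sweep out an open subset of $\R^{n+1}$ inside $\p\Omega$. Consequently the values of $\h$ span $\R^{n+1}$ at each point of $\Omega$. Moreover, if the affine isotropy of $D$ has dimension $d$, then $\dim\h\ge n+1+d$, so that
\begin{equation}\label{e:d}
\dim\h_0\ge d+1.
\end{equation}

\begin{prop}\label{P:euler}
In the coordinates of Lemma \ref{L:normal} there is $T\in\gso(Q)$ such that
\begin{equation}\label{e:euler}
\p_{x+Tx}F=2F.
\end{equation}
If all eigenvalues of $T$ lie in $\I\R$, then $F=Q$.
\end{prop}
\begin{proof}
Let $U$ be the set of points at which the values of $\h$ span $\R^{n+1}$. It is non-empty and Zariski open, hence dense, and it is invariant under the flows of $\h$. The images of the $z$-axis under these flows cover a neighbourhood of the origin, because the axis is transversal to $\Gamma$. So $U$ contains a point $(0,z_0)$. As $\h_0$ has codimension $n$, some element of $\h_0$ does not vanish at this point. Its value there is $\mu z_0\p_z$. We may therefore normalise $\mu=2$, and \eqref{e:tan} becomes \eqref{e:euler} with $T=A-I$.

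In degree $k$, equation \eqref{e:euler} reads $\p_{Tx}F_k=(2-k)F_k$. The eigenvalues of $\p_{Tx}$ on forms of degree $k$ are sums of $k$ eigenvalues of $T$. If they lie in $\I\R$, then $F_k=0$ for all $k\ge3$.
\end{proof}

When $Q$ is definite, every element of $\gso(Q)$ has its eigenvalues in $\I\R$. This proves Theorem \ref{thm1}.

\section{Hypersurfaces of Lorentzian signature}\label{S:Lor}

Let $Q$ have signature $(n-1,1)$, and put $m=n-2$. In this section we only need $n\ge3$. We write $x=(u,y,v)$ with $y\in\R^m$.

\begin{prop}\label{P:weights}
The hypersurface $\Gamma$ is equivalent to one of \eqref{s1}--\eqref{s3}, or to
\begin{equation}\label{e:pre}
z=f(u)v+y^\top R(u)y,
\end{equation}
where $f(u)=u+O(u^2)$ and $R(u)$ is a symmetric matrix with $R(0)=I$.
\end{prop}
\begin{proof}
Assume that $F\ne Q$, since otherwise we have \eqref{s1}. The spectrum of $T$ is symmetric about $0$, so by Proposition \ref{P:euler} it contains a pair $\pm\lambda$ with $\operatorname{Re}\lambda>0$. An eigenvector $w$ for either of them satisfies $Q(w,w)=Q(w,\bar w)=0$. Real null subspaces of $Q$ have dimension at most one, so $w$ is a multiple of a real null vector and $\lambda$ is real. The two null eigenvectors span a hyperbolic plane, whose orthogonal complement is positive definite and $T$-invariant. In suitable coordinates, therefore, $Q=uv+|y|^2$ and
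\[ \p_{x+Tx}=(1-\lambda)u\p_u+y\cdot\p_y+(1+\lambda)v\p_v+Ky\cdot\p_y,\qquad K^\top=-K. \]
Give $u,y_i,v$ the weights $1-\lambda,1,1+\lambda$. The operator $Ky\cdot\p_y$ preserves degree and weight, and has no non-zero real eigenvalue on polynomials. Hence \eqref{e:euler} shows that \emph{every monomial of $F$ has weight $2$}.

We claim that $F_3\ne0$. (This is an instance of the Maschke--Pick--Berwald theorem \cite{NS}, but we argue directly.) Otherwise let $F_k$, $k\ge4$, be the first non-zero term after $Q$. The terms of degree $k-1$ in \eqref{e:tan} show that, for every $b$, the derivative $\p_bF_k$ is zero if $k>4$ and is divisible by $Q$ if $k=4$. So $k=4$, and $F_4=Q\tilde Q$ by Euler's identity. The irreducible polynomial $Q$ then divides $\tilde Q\,\p_bQ$ for all $b$. Thus $F_4$ is a constant multiple of $Q^2$, which has weight $4$, a contradiction.

A cubic monomial of degree $i$ in $u$ and $j$ in $v$ has weight $3-\lambda(i-j)$. This leaves three cases.

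\textbf{1. $\lambda=\frac13$.} The monomials of weight $2$ are $uv$, $y_iy_j$ and $u^3$. A scaling $(u,v)\mapsto(su,v/s)$ gives \eqref{s2}.

\textbf{2. $\lambda=\frac12$.} They are $uv$, $y_iy_j$, $u^2y_i$ and $u^4$. An orthogonal change of $y$ and the same scaling give \eqref{s3}.

\textbf{3. $\lambda=1$.} They are $u^kv$ and $u^ky_iy_j$, $k\ge0$. This gives \eqref{e:pre}.
\end{proof}

In the third case we impose homogeneity in the directions $v$, $y$ and $u$ in turn.

\begin{prop}\label{P:S}
A locally homogeneous hypersurface \eqref{e:pre} is equivalent to
\begin{equation}\label{e:S}
z=uv+y^\top S(u)y,\qquad S^\top=S,\quad S(0)=I,
\end{equation}
where, for some constant matrices $B,C,M$ and some $\kappa\in\R$,
\begin{align}
S(u)(I+uC)&=I+uB,\label{e:frac}\\
(1+\kappa u)S'&=M^\top S+SM.\label{e:ode}
\end{align}
\end{prop}
\begin{proof}
The algebra $\h$ contains
\[ E=y\cdot\p_y+2v\p_v+2z\p_z. \]
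The operator $\ad E$ is diagonalisable on affine fields, so $\h$ is a sum of eigenspaces, whose eigenvalues we again call weights. The affine functions of weights $0$, $1$, $2$ are spanned by $\{1,u\}$, $\{y_i\}$, $\{v,z\}$, and the fields $\p_v$, $\p_{y_i}$, $\p_u$ have weights $-2$, $-1$, $0$. By taking components we see that each of the latter is the value at the origin of an element of $\h$ of the same weight.

\emph{Weight $-2$.} The field has the form $(1+\beta u)\p_v+\gamma u\p_z$. Tangency means that $(1+\beta u)f(u)=\gamma u$, and so $\gamma=1$. Multiply \eqref{e:pre} by $1+\beta u$ and take $v-\beta z$ as the new coordinate $v$. This gives \eqref{e:S} and does not change the form of $E$. In the new coordinates put $\rho=z-uv-y^\top Sy$.

\emph{Weight $-1$.} The field has the form
\begin{equation}\label{e:Y}
Y=\theta(u)\cdot\p_y+\ell_1(y)\p_v+\ell_2(y)\p_z,
\end{equation}
with $\theta$ affine and $\ell_1,\ell_2$ linear. The function
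\[ Y\rho=\ell_2(y)-u\ell_1(y)-2y^\top S(u)\theta(u) \]
does not involve $z$, so it vanishes identically. Hence $S\theta$ is affine in $u$. Choose such a $\theta$ with $\theta(0)=e_i$ for each standard basis vector $e_i$. These functions are the columns of a matrix $I+uC$ satisfying \eqref{e:frac}.

\emph{Weight $0$.} After subtracting a multiple of $E$, the field has the form
\[ X=(1+\kappa u)\p_u-My\cdot\p_y+(a_1v+a_2z)\p_v+a_3v\p_z, \]
and
\[ X\rho=(a_3-1)v-(\kappa+a_1)uv-a_2uz-y^\top\bigl((1+\kappa u)S'-M^\top S-SM\bigr)y. \]
Restricting to $y=0$, $z=uv$ shows that the first three coefficients vanish. What remains is \eqref{e:ode}.
\end{proof}

Put $P=S'(0)$. Then $P=B-C=M+M^\top$, and \eqref{e:frac} can be written as
\begin{equation}\label{e:SP}
S=I+uP(I+uC)^{-1}.
\end{equation}
If $P=0$, then $\Gamma$ is the quadric \eqref{s1}. Otherwise an orthogonal change of $y$ gives
\[ P=\diag(p_1,\dots,p_r,0,\dots,0),\qquad 1\le r\le m,\quad p_1\cdots p_r\ne0. \]
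Let $N$ be the number of pairs $i<j\le r$ with $p_i\ne p_j$.

\begin{lem}\label{L:dim}
For a hypersurface \eqref{e:S} with $P=S'(0)$ as above,
\[ \dim\h_0\le\frac{m(m-1)}2+1-(r-1)(m-r)-N. \]
\end{lem}
\begin{proof}
Modulo $E$, an element of $\h_0$ has $\mu=0$. Then $A\in\gso(Q)$, that is,
\[ A(u,y,v)=(au-2\xi^\top y,\ Ky+u\eta+v\xi,\ -av-2\eta^\top y) \]
with $a\in\R$, $\xi,\eta\in\R^m$ and $K^\top=-K$. Since $F_3=u\,y^\top Py$, the last equation in \eqref{e:iso} is
\[ (au-2\xi^\top y)\,y^\top Py+2u\,y^\top P(Ky+u\eta+v\xi)=(uv+|y|^2)L, \]
where $L=-\p_cQ$. Setting $y=0$ shows that $L$ depends only on $y$, and the coefficient of $uv$ gives $L=2y^\top P\xi$. Setting $u=0$ now gives
\[ (\xi^\top y)\,y^\top Py+|y|^2\,y^\top P\xi=0. \]
Here $y=\xi$ yields $\xi^\top P\xi=0$, and then $y=P\xi$ yields $P\xi=0$. So the first term vanishes identically, and $\xi=0$, $c=0$. The remaining terms say that
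\[ P\eta=0,\qquad aP+PK-KP=0. \]
The diagonal entries of the last equation give $a=0$, so $K$ commutes with $P$. This leaves $m-r$ parameters for $\eta$ and $\frac{m(m-1)}2-r(m-r)-N$ for $K$. Adding one for $E$ gives the bound.
\end{proof}

\begin{lem}\label{L:scalar}
If $N=0$, then $\Gamma$ is equivalent to
\begin{equation}\label{e:model}
z=uv+u^{\pm1}(y_1^2+\dots+y_r^2)+y_{r+1}^2+\dots+y_m^2
\end{equation}
near the point $(u,y,v,z)=(1,0,0,0)$.
\end{lem}
\begin{proof}
By \eqref{e:SP} the last $m-r$ rows of $S-I$ vanish, and by symmetry so do the last $m-r$ columns. Thus the upper left $r\times r$ blocks of $S,B,C,M$ satisfy \eqref{e:frac}, \eqref{e:ode} and \eqref{e:SP} on their own. We keep the same letters for these blocks, so that $P=M+M^\top=pI$ with $p\ne0$.

Differentiating \eqref{e:ode} at $0$ gives $S''(0)+\kappa pI=p^2I$, while $S''(0)=-2pC$ by \eqref{e:SP}. Hence $C=\gamma I$ and $B=\beta I$ with $\beta-\gamma=p$. For $S=\frac{1+\beta u}{1+\gamma u}I$, equation \eqref{e:ode} becomes
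\[ 1+\kappa u=(1+\beta u)(1+\gamma u). \]
So one of $\beta,\gamma$ is zero, the other equals $\kappa\ne0$, and $S=(1+\kappa u)^{\pm1}I$. The affine map
\begin{equation}\label{e:shift}
(u,v,z)\mapsto(1+\kappa u,\ v/\kappa,\ z+v/\kappa)
\end{equation}
preserves $z-uv$ and takes $\Gamma$ to \eqref{e:model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Propositions \ref{P:weights} and \ref{P:S} it remains to consider \eqref{e:S} with $P\ne0$. The hypothesis and \eqref{e:d} give $\dim\h_0\ge\frac{m(m-1)}2+1$. Lemma \ref{L:dim} then forces $N=0$ and $r\in\{1,m\}$, and Lemma \ref{L:scalar} leaves four hypersurfaces \eqref{e:model}.

To identify them, put $y_i=x_{i+1}$. For the exponent $+1$, the case $r=m$ is \eqref{s4}, and the case $r=1$ becomes \eqref{s6} under
\[ u=1+x_1,\qquad v=x_n,\qquad z=x_{n+1}+x_n. \]
For the exponent $-1$, substitute
\[ u=1-2x_n,\qquad v=-x_1,\qquad z=-2x_{n+1}-x_1. \]
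Then $uv-z=2(x_{n+1}+x_1x_n)$, and multiplying \eqref{e:model} by $u/2$ gives \eqref{s5} for $r=m$ and \eqref{s7} for $r=1$.
\end{proof}

\section{Additional domains in $\C^5$ and $\C^6$}\label{S:border}

We now prove Theorem \ref{thm3}. Again only \eqref{e:S} with $P\ne0$ has to be considered. If $\dim\h_0\ge\frac{m(m-1)}2$, then by Lemma \ref{L:dim} the only new possibility is
\[ (r-1)(m-r)+N=1. \]
If $N=0$, then $r=2$ and $m=3$, and Lemma \ref{L:scalar} gives \eqref{s8}. If $N=1$, then $r=m\ge2$. Since $N\ge r-1$ whenever the $p_i$ are not all equal, we get $m=2$. The next proposition therefore completes the list.

\begin{prop}\label{P:two}
If $m=2$ and $P$ is invertible and not scalar, then $\Gamma$ is equivalent to \eqref{s9} or \eqref{s10}.
\end{prop}
\begin{proof}
Put $t=1+\kappa u$ and $g=\exp\bigl(M\int_0^u\frac{ds}{1+\kappa s}\bigr)$. The solution of \eqref{e:ode} is $S=g^\top g$, and it satisfies $tS'=g^\top Pg$. On the other hand, $S'=P(I+uC)^{-2}$ by \eqref{e:SP}. Comparing determinants and using \eqref{e:frac}, we obtain
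\[ t^2=\det S\,\det(I+uC)^2=\det(I+uB)\det(I+uC). \]
Hence $\det(I+uC)=t^j$ with $j\in\{0,1,2\}$. The matrix $G=t^jS$ has determinant $t^2$, and by \eqref{e:frac} and Cramer's rule it is a polynomial in $u$ of degree at most $2$.

Suppose that $\kappa=0$. Then $g=e^{uM}$, and $S=g^\top g$ is a non-constant polynomial with determinant $1$. So $\tr M=0$. Non-zero real eigenvalues of $M$ would make $S$ grow exponentially, and non-zero imaginary ones would make it bounded. Thus $M$ is nilpotent and non-zero, and in a suitable orthonormal basis $gy=(y_1+suy_2,y_2)$ with $s\ne0$. Rescaling $u$ and $v$ gives \eqref{s10}.

Suppose that $\kappa\ne0$. Then $G=(t^W)^\top t^W$ with $W=\kappa^{-1}M+\frac j2I$, and $\det G=t^2$ gives $\tr W=1$. Write $G=G_0+tG_1+t^2G_2$. Differentiation shows that
\[ W^\top G_k+G_kW=kG_k,\qquad k=0,1,2. \]
If $w_1,w_2$ are the eigenvalues of $W$, those of $Z\mapsto W^\top Z+ZW$ are $2w_1$, $2w_2$ and $w_1+w_2=1$. As $P$ is not scalar, $G\ne tI$, so $G_0$ or $G_2$ is non-zero. Hence $\{w_1,w_2\}=\{0,1\}$. Take as a basis unit eigenvectors of $W$ for $0$ and $1$, with inner product $\sigma\in[0,1)$. In this basis
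\[ |t^Wy|^2=y_1^2+2\sigma ty_1y_2+t^2y_2^2, \]
and \eqref{e:shift} gives the equation in \eqref{s9}. Finally, $\det P$ is a negative multiple of $j(2-j)+(1-j)^2\sigma^2$, so $\sigma\ne0$ if $j\ne1$.
\end{proof}

The last assertion of Theorem \ref{thm3} follows from our final proposition.

\begin{prop}\label{P:conv}
Each of \eqref{s1}--\eqref{s10} is homogeneous and lies in the boundary of an affinely homogeneous domain. Here \eqref{s4}--\eqref{s7} are taken in the form \eqref{e:model} with $u>0$. The dimension of $\h_0$ is greater than $\frac{m(m-1)}2$ for \eqref{s1}--\eqref{s7} and equal to it for \eqref{s8}--\eqref{s10}.
\end{prop}
\begin{proof}
Write the equation as $\rho=z-F=0$. In each case a weighted scaling multiplies $\rho$ by an arbitrary positive number. For the first statement it therefore suffices to show that the affine maps preserving $\rho$ can move $(u,y,v)$ to $(1,0,0)$. We move $u$, then $y$, then $v$. The last step always uses $\p_v+u\p_z$.

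The hypersurfaces \eqref{s1}--\eqref{s3} are special cases of
\[ F=uv+|y|^2+\beta u^3+\gamma(u^2y_1+\alpha u^4). \]
Here $\rho$ is annihilated by the fields
\begin{gather*}
\p_u-4\alpha u\p_{y_1}+\bigl((8\alpha-2\gamma)y_1-3\beta u\bigr)\p_v+v\p_z,\\
\p_{y_i}-\gamma\delta_{i1}u\p_v+2y_i\p_z,
\end{gather*}
which move $u$ and $y$. The isotropy at the origin contains the scaling, the rotations of $y_2,\dots,y_m$, and $u\p_{y_i}-2y_i\p_v$ for $i\ge2$. These span a space of dimension $\frac{m(m-1)}2+1$.

In the other cases $F=uv+y^\top\Sigma(u)y$. For \eqref{e:model} and \eqref{s9} we move $u$ by $(u,v)\mapsto(su,v/s)$, $s>0$, multiplying each $y_i$ by the power of $s$ that preserves the $y_i^2$ term. For \eqref{s10} we use
\[ (u,y_1,y_2,v,z)\mapsto(u+s,\ y_1-sy_2,\ y_2,\ v,\ z+sv). \]
These maps preserve $\rho$. Whenever $\theta$ and $\Sigma\theta$ are affine in $u$, a field \eqref{e:Y} with suitable $\ell_1,\ell_2$ annihilates $\rho$, and its flow translates $y$ along $\theta(u)$. For \eqref{e:model} take $\theta=ue_i$ if $y_i^2$ has the coefficient $u^{-1}$, and $\theta=e_i$ otherwise. In the remaining cases take
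\[
\begin{array}{c|c|c|c}
\text{\eqref{s9}, }j=0 & \text{\eqref{s9}, }j=1 & \text{\eqref{s9}, }j=2 & \text{\eqref{s10}}\\ \hline
(1,0),\ (u,-\sigma) & (u,0),\ (0,1) & (0,u),\ (\sigma u,-1) & (1,0),\ (u,-1)
\end{array}
\]
In each case the values at $u=1$ form a basis of $\R^m$, as required.

The isotropy of \eqref{e:model} at $(1,0,0,0)$ contains $E$, the rotations $\gso(r)\oplus\gso(m-r)$, and $(u-1)\p_{y_i}-2y_i(\p_v+\p_z)$ for $i>r$. So the bound of Lemma \ref{L:dim} is attained. It equals $\frac{m(m-1)}2+1$ for \eqref{s4}--\eqref{s7} and $3$ for \eqref{s8}. When \eqref{s9} and \eqref{s10} are written in the form \eqref{e:S}, they have $\det P<0$. Thus $r=m=2$ and $N=1$, and Lemma \ref{L:dim} gives $\h_0=\R E$.
\end{proof}

\end{document}
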